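\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cf}{\mathcal{C}f}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Lip}{Lip}

\title[Non-interpenetration of rods by straightening in discs]{Non-interpenetration of rods: a short proof by straightening in discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bene\v{s}ov\'a, Campbell, Hencl and Kru\v{z}\'ik computed the membrane $\Gamma$-limit of a thin planar strip whose deformations are required to be homeomorphisms. Their result rests on a second theorem, which says that the uniform, weak and strong Sobolev closures of the injective planar curves agree. We give short proofs of both. An injective approximation of a curve is replaced by chords in four fixed families of discs, and the same four linear operations are applied to the curve itself. This turns a uniformly small error into an error that is small in $W^{1,\infty}$. We obtain the closure theorem for $1\le p<\infty$ and the $\Gamma$-limit for $1<p<\infty$.
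\end{abstract}

\maketitle

\section{Introduction}

In hyperelasticity, the equilibria of a body $\Omega$ are sought among the minimizers of a stored energy $\int_\Omega W(\nabla y)\dd x$. Since two material points cannot occupy the same place, the deformation $y$ should be injective and should preserve orientation; see \cite{ciarlet}. For a planar body we therefore work with the class
\begin{equation}\label{setA}
\A:=\{y\in W^{1,p}(\Omega;\R^2):\ y\text{ is a homeomorphism},\ \det\nabla y>0\text{ a.e.}\}.
\end{equation}
Throughout, a homeomorphism means a homeomorphism onto its image.

When the body is a strip whose thickness tends to zero, injectivity is lost. The limiting rod may fold and touch itself, although it should not be able to cross itself. Pantz \cite{pantz} proposed to describe such configurations as limits of embeddings. Bene\v{s}ov\'a, Campbell, Hencl and Kru\v{z}\'ik \cite{BCHK} derived this description for planar rods by $\Gamma$-convergence. The main difficulty in their work is to show that a Sobolev curve which is a uniform limit of injective curves is also a strong limit of injective polygons. Following De Philippis and Pratelli \cite{DPP}, they construct a grid in the target that is transversal to the limit curve, separate the coinciding crossing points, and reconnect these points cell by cell.

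The purpose of this note is to give a simpler proof of the results of \cite{BCHK}. We use a fixed cover of the plane by discs and need no general position. Replacing the arcs of a simple curve inside a disc by their chords keeps the curve simple. This is the basic move of the disc flow of Hass and Scott \cite{HS}. Successive replacements in several families of cells covering the target were used by Iwaniec and Onninen \cite{IO} for limits of planar Sobolev homeomorphisms. What we add is the following observation. Once the time intervals are fixed, replacement by chords is a \emph{linear} operator. It can therefore be applied to the approximating curve and to its limit at once, and four replacements make the derivative of their difference uniformly small.

Section~\ref{sec:back} recalls the setting and Section~\ref{sec:main} states the two theorems. They are proved in Sections~\ref{sec:gamma} and~\ref{sec:closure}. No result of \cite{BCHK} is used.

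\section{Background on dimension reduction}\label{sec:back}

Let $\Omega:=(0,1)\times(-1/2,1/2)$ and $1<p<\infty$. We map the strip of thickness $h$ onto $\Omega$ and divide its energy by $h$. This is the membrane scaling, and it leads to
\begin{equation}\label{Jh}
J_h(y):=\begin{cases}\int_\Omega W(\nabla_h y)\dd x&\text{if }y\in\A,\\ +\infty&\text{otherwise,}\end{cases}
\qquad \nabla_h y:=\bigl(\partial_1y\,\big|\,h^{-1}\partial_2y\bigr).
\end{equation}
A deformation of $\Omega$ is compared with a curve through its average
\[
\pi y(t):=\int_{-1/2}^{1/2}y(t,s)\dd s .
\]
For curves we write $W^{1,p}$ and $L^p$ in place of $W^{1,p}((0,1);\R^2)$ and $L^p((0,1);\R^2)$. Elements of $W^{1,p}$ are identified with their continuous representatives on $[0,1]$.

\begin{definition}\label{def:gamma}
The functionals $J_h$ \emph{$\pi$-$\Gamma$-converge} to $J:W^{1,p}\to[0,\infty]$ if the following holds for each $y\in W^{1,p}$.
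\begin{itemize}
\item Whenever $y_h\in W^{1,p}(\Omega;\R^2)$ and $\pi y_h\to y$ in $L^p$, we have $J(y)\le\liminf_{h\to0}J_h(y_h)$.
\item Some such family $\{y_h\}$ satisfies $\limsup_{h\to0}J_h(y_h)\le J(y)$.
\end{itemize}
\end{definition}

Limits of this type go back to \cite{ABP} for strings and to \cite{LDR} for membranes. The local constraint $\det\nabla y>0$ was included in \cite{AHM}. In these works the limit density is obtained by optimizing over the transversal derivatives and then relaxing. In our setting this gives the convex envelope $\Cf$ of
\[
f(a):=\inf_{\xi\in\R^2}W(a|\xi),\qquad a\in\R^2 .
\]
By Carath\'eodory's theorem \cite[Corollary~17.1.5]{rock},
\begin{equation}\label{cara}
\Cf(a)=\inf\Bigl\{\sum_{i=1}^3\lambda_if(a_i):\ \lambda_i\ge0,\ \sum_{i=1}^3\lambda_i=1,\ \sum_{i=1}^3\lambda_ia_i=a\Bigr\}.
\end{equation}

\section{Main Results and Discussion}\label{sec:main}

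The hypotheses on $W:\R^{2\times2}\to[0,\infty]$ are those of \cite{BCHK}:
\begin{itemize}
\item[(W1)] $W$ is finite and continuous on $\{\det F>0\}$ and equals $+\infty$ elsewhere;
\item[(W2)] $W(F)\ge c|F|^p$ for some $c>0$ and all $F$;
\item[(W3)] for each $\delta>0$ there is $c_\delta$ such that $W(F)\le c_\delta(1+|F|^p)$ if $\det F\ge\delta$.
\end{itemize}

\begin{definition}[\cite{BCHK}]
Let $p>1$. A curve $y\in W^{1,p}$ is \emph{non-interpenetrative} if it is the uniform limit of a sequence of homeomorphisms of $(0,1)$ into $\R^2$ that is bounded in $W^{1,p}$.
\end{definition}

\begin{thm}\label{thm:gamma}
Let $1<p<\infty$ and assume {\rm(W1)--(W3)}. Then the functionals $J_h$ $\pi$-$\Gamma$-converge to
\[
J(y):=\begin{cases}\int_0^1\Cf(y')\dd t&\text{if $y$ is non-interpenetrative},\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{thm}

The recovery sequence comes from the next theorem. By a \emph{polygon} we mean a continuous map $[0,1]\to\R^2$ that is affine on each interval of a finite partition. An \emph{injective polygon} is injective on the closed interval $[0,1]$.

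\begin{thm}\label{thm:closure}
Let $1\le p<\infty$. For $y\in W^{1,p}$ the following are equivalent.
\begin{enumerate}
\item $y$ is a uniform limit of continuous injective maps $(0,1)\to\R^2$.
\item $y$ is the weak limit in $W^{1,p}$ of a sequence of injective maps.
\item $y$ is a strong limit in $W^{1,p}$ of injective polygons.
\end{enumerate}
If $p>1$, these conditions hold exactly when $y$ is non-interpenetrative.
\end{thm}

\begin{remark}[Comparison with \cite{BCHK}]
Theorem~\ref{thm:gamma} is \cite[Theorem~3.3]{BCHK}, where $p\ge2$ is assumed. Theorem~\ref{thm:closure} contains \cite[Theorem~3.5]{BCHK} and its version for $p\ge1$ in \cite[Section~5]{BCHK}. The infimum defining $f$ need not be attained in our proof.

The main simplification is in Theorem~\ref{thm:closure}. The adapted grid, the area formula, the analysis of crossing points and the generalized segments are all replaced by Lemma~\ref{lem:straight} and one estimate, Step~2 in Section~\ref{sec:closure}. In Theorem~\ref{thm:gamma}, Fubini's theorem replaces the continuity estimate for planar Sobolev homeomorphisms, and no study of lower semicontinuity along homeomorphisms is needed. From \cite[Section~4]{BCHK} we keep the plan of the recovery sequence: oscillate away from the vertices of a polygon, then thicken it, using an intermediate transversal vector at each vertex.
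\end{remark}

\section{Proof of Theorem \ref{thm:gamma}}\label{sec:gamma}

In this section we take Theorem~\ref{thm:closure} for granted. Write $a^\perp:=(-a^2,a^1)$ for $a=(a^1,a^2)$, so that $\det(a|v^\perp)=a\cdot v$.

By (W1), $f$ is finite on $\R^2\setminus\{0\}$ and $f(0)=+\infty$. It is upper semicontinuous, being an infimum of upper semicontinuous functions. For $|a|\ge1$, the choice $\xi=a^\perp/|a|^2$ and (W3) give $f(a)\le C|a|^p$. By convexity it follows that
\begin{equation}\label{growth}
0\le\Cf(a)\le C(1+|a|^p)\qquad\text{for all }a\in\R^2 .
\end{equation}

We work with the upper limit
\[
J^+(y):=\inf\Bigl\{\limsup_{h\to0}J_h(y_h):\ \pi y_h\to y\text{ in }L^p\Bigr\}.
\]
This infimum is attained, and $J^+$ is lower semicontinuous in $L^p$. Indeed, let $u_k\to y$ in $L^p$. Choose families $\{y_h^k\}_h$ and numbers $h_k\downarrow0$ such that $\|\pi y^k_h-u_k\|_p\le1/k$ and $J_h(y^k_h)\le J^+(u_k)+1/k$ for $h\le h_k$. Put $y_h:=y_h^k$ for $h_{k+1}<h\le h_k$. Then $\pi y_h\to y$ and $\limsup_h J_h(y_h)\le\limsup_k J^+(u_k)$. Both claims follow, by taking $u_k=y$ and by passing to a subsequence, respectively.

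Call $g:\R^2\setminus\{0\}\to[0,\infty)$ an \emph{upper density} if
\[
J^+(u)\le\int_0^1g(u')\dd t\qquad\text{for every injective polygon }u .
\]
In the next two proofs, $u$ is an injective polygon with slope $a_i\ne0$ on $[t_{i-1},t_i]$, where $0=t_0<\dots<t_n=1$. For small $\rho>0$ we put $I_i:=[t_{i-1}+\rho,t_i-\rho]$.

\begin{lemma}[Thickening]\label{lem:thick}
The function $f$ is an upper density.
\end{lemma}

\begin{proof}
Let $\eps>0$ and choose $\xi_i$ with $W(a_i|\xi_i)<f(a_i)+\eps$. In particular $\det(a_i|\xi_i)>0$. Since $u$ is injective, $a_i$ and $a_{i+1}$ do not point in opposite directions. Hence
\[
\zeta_i:=\bigl(a_i/|a_i|+a_{i+1}/|a_{i+1}|\bigr)^\perp,\qquad 0<i<n,
\]
satisfies $\det(a_i|\zeta_i)>0$ and $\det(a_{i+1}|\zeta_i)>0$. Put $\zeta_0:=\xi_1$ and $\zeta_n:=\xi_n$. Let $b$ be the polygon that equals $\xi_i$ on $I_i$, equals $\zeta_i$ at $t_i$, and is affine in between. The matrices $(a_i|b(t))$ with $t\in[t_{i-1},t_i]$ lie in a compact subset of $\{\det F>0\}$ that does not depend on $\rho$. So we can fix $\rho$ such that
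\[
\int_0^1W(u'|b)\dd t\le\int_0^1f(u')\dd t+2\eps .
\]
Define the Lipschitz maps $y_h(x):=u(x_1)+hx_2b(x_1)$. Then $\pi y_h=u$, and $\nabla_hy_h=(u'+hx_2b'|b)$ tends to $(u'|b)$ in $L^\infty$. Thus $\det\nabla y_h>0$ a.e.\ for small $h$, and $\int_\Omega W(\nabla_hy_h)\dd x\to\int_0^1W(u'|b)\dd t$.

It remains to show that $y_h$ is injective on $\overline\Omega$, and hence a homeomorphism, for all small $h$. If not, there are pairs $(s_k,\sigma_k)\ne(s_k',\sigma_k')$ with $\sigma_k,\sigma_k'\to0$ and
\[
u(s_k)+\sigma_kb(s_k)=u(s_k')+\sigma_k'b(s_k').
\]
Here $s_k\ne s_k'$, because $b$ does not vanish. Since $u$ is injective, $s_k$ and $s_k'$ have a common limit $s$ along a subsequence. Taking the determinant with $b(s_k)$ gives
\[
\det\Bigl(\frac{u(s_k')-u(s_k)}{s_k'-s_k}\,\Big|\,b(s_k)\Bigr)
=-\sigma_k'\det\Bigl(\frac{b(s_k')-b(s_k)}{s_k'-s_k}\,\Big|\,b(s_k)\Bigr)\to0 .
\]
For large $k$, the quotient on the left is a convex combination of the one-sided derivatives of $u$ at $s$. Each of these has positive determinant with $b(s)$, which is a contradiction.
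\end{proof}

A periodic pattern of three slopes may cross itself. We therefore reach \eqref{cara} by the usual device of iterated lamination, with two slopes at a time. For $a\ne0$ set
\[
Rg(a):=\inf\bigl\{\lambda g(a^+)+(1-\lambda)g(a^-)\bigr\},
\]
where the infimum is over all decompositions $a=\lambda a^++(1-\lambda)a^-$ with $\lambda\in[0,1]$ and $\det(a^+|a^-)\ne0$. The choice $\lambda=1$ shows that $Rg\le g$.

\begin{lemma}[Relaxation]\label{lem:relax}
If $g$ is an upper density, then so is $Rg$. Moreover, $R(Rf)\le\Cf$ on $\R^2\setminus\{0\}$. Consequently, $\Cf$ is an upper density.
\end{lemma}

\begin{proof}
Let $\eps>0$ and choose decompositions $a_i=\lambda_ia_i^++(1-\lambda_i)a_i^-$ that realize $Rg(a_i)$ up to $\eps$. Cut each $I_i$ into $m$ equal intervals. On each of these, keep the end values of $u$, and use the slope $a_i^+$ on the first fraction $\lambda_i$ and the slope $a_i^-$ on the rest. The resulting polygons $u_m$ equal $u$ outside $\bigcup_iI_i$ and converge uniformly to $u$.

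Let $\ell_i$ be the linear functional with $\ell_i(a_i^+)=\ell_i(a_i^-)=1$. Then $(\ell_i\circ u_m)'=1$ on $[t_{i-1},t_i]$, so $u_m$ is injective on this interval. For large $m$, the set $u_m(I_i)$ misses $u_m([0,1]\setminus(t_{i-1},t_i))$, because the corresponding sets for $u$ are compact and disjoint. Hence $u_m$ is injective for large $m$, and
\[
J^+(u)\le\liminf_{m\to\infty}\int_0^1g(u_m')\dd t\le\int_0^1Rg(u')\dd t+\eps+2\rho\sum_{i=1}^ng(a_i).
\]
Letting $\rho,\eps\to0$ proves the first claim.

Now let $a\ne0$ and consider a decomposition $a=\sum_{i=1}^3\lambda_ia_i$ as in \eqref{cara}. After dropping terms of weight zero and splitting another term, we may assume that all $\lambda_i>0$ and all $a_i\neq0$. Put $\bar a:=(\lambda_2a_2+\lambda_3a_3)/(1-\lambda_1)$. The product $\det(a_2|a_3)\det(a|\bar a)$ is a non-zero polynomial in $(a_2,a_3)$. We can thus make it non-zero by a small perturbation of $(a_2,a_3)$, adjusting $a_1$ so that $a$ is unchanged. By upper semicontinuity, any resulting increase of $\sum\lambda_if(a_i)$ can be made arbitrarily small. Since $\det(a|\bar a)=\lambda_1\det(a_1|\bar a)$, both pairs $(a_1,\bar a)$ and $(a_2,a_3)$ are now linearly independent. Therefore
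\[
R(Rf)(a)\le\lambda_1Rf(a_1)+(1-\lambda_1)Rf(\bar a)\le\sum_{i=1}^3\lambda_if(a_i).
\]
This proves the second claim. The last one follows from the first two and Lemma~\ref{lem:thick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
\underline{The lower bound.} Let $\pi y_h\to y$ in $L^p$. We may pass to a sequence $h\to0$ that realizes the lower limit and assume that $J_h(y_h)\le C$. By (W2),
\[
\|\partial_1y_h\|_{L^p(\Omega)}+h^{-1}\|\partial_2y_h\|_{L^p(\Omega)}\le C .
\]
So the curves $u_h:=\pi y_h$, whose derivatives are $\pi(\partial_1y_h)$, converge weakly to $y$ in $W^{1,p}$. We have $W(\nabla_hy_h)\ge\Cf(\partial_1y_h)$. Jensen's inequality and the weak lower semicontinuity of convex integrals give
\[
\liminf_{h\to0}J_h(y_h)\ge\liminf_{h\to0}\int_0^1\Cf(u_h')\dd t\ge\int_0^1\Cf(y')\dd t .
\]
Poincar\'e's inequality in $x_2$ gives $\|y_h-u_h\|_{L^p(\Omega)}\le Ch$. By Fubini's theorem there is $s_h\in(-1/2,1/2)$ such that $\gamma_h:=y_h(\cdot,s_h)$ belongs to $W^{1,p}$ and
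\[
\|\gamma_h'\|_p^p+h^{-p}\|\gamma_h-u_h\|_p^p\le C .
\]
The maps $\gamma_h$ are homeomorphisms, they are bounded in $W^{1,p}$, and they converge to $y$ in $L^p$. As $p>1$, they converge uniformly. Thus $y$ is non-interpenetrative, and the lower bound follows.

\underline{The recovery sequence.} Since the infimum defining $J^+$ is attained, it suffices to show that $J^+(y)\le J(y)$ for non-interpenetrative $y$. Theorem~\ref{thm:closure} provides injective polygons $u_k\to y$ in $W^{1,p}$. By Lemma~\ref{lem:relax}, the continuity of $\Cf$ and \eqref{growth},
\[
J^+(y)\le\liminf_{k\to\infty}J^+(u_k)\le\lim_{k\to\infty}\int_0^1\Cf(u_k')\dd t=J(y).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:closure}}\label{sec:closure}

We first describe the idea. Let $z$ be a simple polygon that is uniformly close to $y$. On each time interval that $z$ spends in a disc, we replace both $z$ and $y$ by their affine interpolants. On a long interval this makes $z'-y'$ small. On a short interval it makes $z'-y'$ no larger, and such an interval is mapped close to the boundary of the disc. So a large error can survive only outside the discs or near their boundaries. We use four families of discs, chosen so that every point of the plane lies well inside a disc of one of them. After four steps there is no place left for a large error.

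It is convenient to let a curve rest at its two ends.

\begin{definition}
A polygon $z$ is \emph{simple} if there are $0\le\alpha\le\beta\le1$ such that $z$ is injective on $[\alpha,\beta]$ and constant on each of $[0,\alpha]$ and $[\beta,1]$.
\end{definition}

Part (a) of the next lemma is well known. We include the last-exit argument of Boedihardjo and Geng \cite{BG}.

\begin{lemma}\label{lem:poly}
{\rm(a)} Every continuous injective $\gamma:[0,1]\to\R^2$ is a uniform limit of simple polygons.

{\rm(b)} Every simple polygon is a limit in $W^{1,\infty}$ of injective polygons.
\end{lemma}

\begin{proof}
(a) Fix $\rho>0$, put $t_0:=0$, and write $x_i:=\gamma(t_i)$. As long as $|\gamma(1)-x_i|>\rho$, let $t_{i+1}$ be the last time $t$ with $|\gamma(t)-x_i|\le\rho$. Then $|x_{i+1}-x_i|=\rho$, and $|x_j-x_i|>\rho$ for $j\ge i+2$. By uniform continuity the process stops at some $t_n$. Let $z$ interpolate $\gamma$ affinely at $t_0,\dots,t_n$ and be constant on $[t_n,1]$.

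Consecutive sides have equal length and $x_{i+2}\ne x_i$, so they share only a vertex. If $[x_i,x_{i+1}]$ met $[x_j,x_{j+1}]$ for some $j\ge i+2$, the triangle inequality through a common point would give $|x_i-x_j|+|x_{i+1}-x_{j+1}|\le2\rho$, which is false. So $z$ is simple. Since $\gamma^{-1}$ is uniformly continuous, the mesh of the partition $t_0,\dots,t_n,1$ tends to zero with $\rho$. Hence $z\to\gamma$ uniformly.

(b) If $z$ is constant, add $(\eps t,0)$. Otherwise, replace $z$ by $z(\alpha)+\eps(t-\alpha)z'(\alpha+)$ on $[0,\alpha]$ and by $z(\beta)+\eps(t-\beta)z'(\beta-)$ on $[\beta,1]$. This prolongs the first and the last side slightly. The points $z(\alpha)$ and $z(\beta)$ are distinct, and each lies on only one side. So the new polygon is injective for small $\eps>0$.
\end{proof}

\begin{definition}[Straightening]\label{def:P}
Let $U$ be a union of pairwise disjoint open discs of radius $\delta$, and let $z$ be a simple polygon. The set $z^{-1}(U)$ has finitely many components, because $z$ meets finitely many of the discs and these are convex. Call a component \emph{inner} if it contains neither $0$ nor $1$. For a continuous $v:[0,1]\to\R^2$, define $Pv$ as follows.
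\begin{itemize}
\item Outside $z^{-1}(U)$, we put $Pv=v$.
\item On an inner component $(a,b)$, $Pv$ interpolates affinely between $v(a)$ and $v(b)$.
\item On a component $[0,b)$, $(a,1]$ or $[0,1]$, $Pv$ is the constant $v(b)$, $v(a)$ or $v(0)$, respectively.
\end{itemize}
We call $P$ the \emph{straightening operator} of the pair $(z,U)$.
\end{definition}

The operator $P$ is linear and increases neither the supremum norm nor the Lipschitz constant. For $v\in W^{1,1}$, on each component $(Pv)'$ is either the mean value of $v'$ or zero. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\int_0^1\Phi(|(Pv)'|)\dd t\le\int_0^1\Phi(|v'|)\dd t
\end{equation}
for every convex non-decreasing $\Phi:[0,\infty)\to[0,\infty)$.

The next lemma uses the only fact from plane topology that we need, a standard consequence of the Jordan curve theorem. If four distinct points $x_1,x_2,x_3,x_4$ lie on a circle in this cyclic order, then a path from $x_1$ to $x_3$ and a path from $x_2$ to $x_4$ in the closed disc must meet.

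\begin{lemma}\label{lem:straight}
In Definition~\ref{def:P}, $Pz$ is a simple polygon and $\|Pz-z\|_\infty\le2\delta$.
\end{lemma}

\begin{proof}
On each component, $z$ and $Pz$ take values in one closed disc. This gives the estimate. If $z$ stays in $U$, then $Pz$ is constant. Otherwise, let $\alpha'$ and $\beta'$ be the first and the last time in $[\alpha,\beta]$ at which $z$ is outside $U$. Then $Pz$ is constant on $[0,\alpha']$ and on $[\beta',1]$.

On a component $(a,b)\subset[\alpha',\beta']$, the points $z(a)\ne z(b)$ lie on the boundary of one disc, and $Pz$ runs injectively along the open chord between them. This chord lies in the open disc. Hence it misses the unchanged part of the curve and the chords of all other discs. Different components give different chords, since $z$ is injective on $[\alpha',\beta']$. If two open chords of the same disc met, their four endpoints would be distinct and would alternate along the circle. The two arcs of $z$ that they replace would then meet, although their closed parameter intervals are disjoint. This is impossible, so $Pz$ is injective on $[\alpha',\beta']$.
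\end{proof}

We also recall a classical criterion for strong convergence; compare \cite{visintin}.

\begin{lemma}\label{lem:strong}
Let $1\le p<\infty$, and let $v_k,y\in W^{1,p}$ with $v_k\to y$ uniformly. Suppose that $\int_0^1\Phi(|v_k'|)\dd t\le\int_0^1\Phi(|y'|)\dd t$ for all $k$ and all $\Phi$ as in \eqref{jensen}. Then a subsequence of $\{v_k\}$ converges to $y$ in $W^{1,p}$.
\end{lemma}

\begin{proof}
For $p>1$ we have $\|v_k'\|_p\le\|y'\|_p$. So $v_k'\rightharpoonup y'$ in $L^p$, and the convergence is strong because $L^p$ is uniformly convex.

For $p=1$, the de la Vall\'ee Poussin theorem gives a superlinear $\Phi$ with $\Phi(|y'|)$ integrable. Adding $\sqrt{1+s^2}$ to $\Phi(s)$, we may assume that $\Psi:=\Phi(|\cdot|)$ is strictly convex. The $v_k'$ are equi-integrable, so $v_k'\rightharpoonup y'$ in $L^1$. By the hypothesis and weak lower semicontinuity, the integrals of the non-negative functions
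\[
\tfrac12\Psi(v_k')+\tfrac12\Psi(y')-\Psi\bigl(\tfrac12(v_k'+y')\bigr)
\]
tend to zero. Along a subsequence these functions tend to zero a.e., and then $v_k'\to y'$ a.e.\ by strict convexity. Vitali's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Clearly (3) implies (2). A weakly convergent sequence in $W^{1,p}$ is bounded and has equi-integrable derivatives, by H\"older's inequality or, if $p=1$, by the Dunford--Pettis theorem. It thus converges uniformly by the Arzel\`a--Ascoli theorem, and so (2) implies (1). For $p>1$, non-interpenetration follows from (3) and implies (1). It remains to prove that (1) implies (3).

Composing the maps in (1) with affine maps of $[0,1]$ onto $[\eps,1-\eps]$, we see that $y$ is a uniform limit of continuous injective maps on $[0,1]$. By Lemma~\ref{lem:poly}(a), it is a uniform limit of simple polygons.

\smallskip
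\underline{Step 1 -- Four straightenings.}
Fix $\delta>0$ and put $r:=\delta/16$. Split $\delta\Z^2$ into the four cosets of $2\delta\Z^2$. For $j=1,\dots,4$, let $U_j$ be the union of the open discs of radius $\delta$ centred at the points of the $j$-th coset. The discs forming one $U_j$ are pairwise disjoint. Every point of the plane is within $\delta/\sqrt2$ of $\delta\Z^2$, and $1-1/\sqrt2>1/4$. Hence
\begin{equation}\label{cover}
\text{no point is within distance $4r$ of all four sets }\R^2\setminus U_j .
\end{equation}

Choose, in this order, a Lipschitz curve $q$, a number $\tau\in(0,1)$ and a simple polygon $z_0$ such that
\[
\|q-y\|_\infty\le r/8,\qquad \tau\Lip(q)\le r/2,\qquad \|z_0-y\|_\infty\le\tau r/8 .
\]
Put $y_0:=y$. For $j=1,\dots,4$, let $P_j$ be the straightening operator of $(z_{j-1},U_j)$, and set
\[
z_j:=P_jz_{j-1},\qquad y_j:=P_jy_{j-1}.
\]
By Lemma~\ref{lem:straight}, each $z_j$ is a simple polygon. By linearity, the errors $w_j:=z_j-y_j$ satisfy $w_j=P_jw_{j-1}$, and so
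\begin{equation}\label{small}
\|w_j\|_\infty\le\tau r/8,\qquad j=0,\dots,4 .
\end{equation}
In the same way, $z_j$ is uniformly within $r/4$ of $P_j\cdots P_1q$, whose Lipschitz constant is at most $\Lip(q)$. Therefore
\begin{equation}\label{modulus}
|z_j(s)-z_j(t)|\le r\qquad\text{if }|s-t|\le\tau,\quad j=0,\dots,4 .
\end{equation}

\smallskip
\underline{Step 2 -- We have $|w_4'|\le r$ almost everywhere.}
Consider the places where the error has a large derivative,
\[
B_j:=\{z_j(t):\ t\in(0,1),\ w_j'(t)\text{ exists and }|w_j'(t)|>r\}.
\]
We claim that, for $j=1,\dots,4$,
\begin{equation}\label{claim}
\text{each }x\in B_j\text{ is within distance $r$ of both }B_{j-1}\text{ and }\R^2\setminus U_j .
\end{equation}
Write $x=z_j(t)$ with $|w_j'(t)|>r$. If $t$ is not in the closure of a component of $z_{j-1}^{-1}(U_j)$, then $P_j$ changes nothing near $t$, and $x\in B_{j-1}\setminus U_j$.

Otherwise, let $[a,b]\ni t$ be the closure of such a component. There $w_j$ is affine with slope $w_j'(t)\ne0$, so the component is inner. By \eqref{small},
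\[
r(b-a)<|w_{j-1}(b)-w_{j-1}(a)|\le\tau r/4 .
\]
It follows that $b-a<\tau$ and, as $w_{j-1}$ is absolutely continuous, that $|w_{j-1}'(s)|>r$ for some $s\in(a,b)$. By \eqref{modulus}, the convex hull of $z_{j-1}([a,b])$ has diameter at most $r$. It contains $x$, the point $z_{j-1}(s)\in B_{j-1}$, and the point $z_{j-1}(a)\notin U_j$. This proves \eqref{claim}.

Applying \eqref{claim} for $j=4,3,2,1$ in turn shows that any point of $B_4$ is within distance $(5-j)r\le4r$ of $\R^2\setminus U_j$ for every $j$. By \eqref{cover}, $B_4$ is empty.

\smallskip
\underline{Step 3 -- Conclusion.}
By \eqref{small} and Step~2, $z_4-y_4\to0$ in $W^{1,\infty}$ as $\delta\to0$. By Lemma~\ref{lem:straight} and \eqref{small},
\[
\|y_4-y\|_\infty\le\|w_4\|_\infty+\|z_4-z_0\|_\infty+\|w_0\|_\infty\le9\delta .
\]
Four applications of \eqref{jensen} give $\int_0^1\Phi(|y_4'|)\dd t\le\int_0^1\Phi(|y'|)\dd t$. So Lemma~\ref{lem:strong} shows that $y_4\to y$ in $W^{1,p}$ along a sequence $\delta\to0$. The simple polygons $z_4$ then converge to $y$ in $W^{1,p}$ as well, and Lemma~\ref{lem:poly}(b) yields (3).
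\end{proof}

\end{document}
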